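\documentclass[12pt,a4paper,oneside]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}

\title{Generalized Hyperfocused Arcs over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A $k$-arc is {\em generalized hyperfocused} if some $k-1$ points outside it meet all its secants, and {\em hyperfocused} if these points are collinear. Blokhuis, Marino and Mazzocca proved that $k\le 4$ in $PG(2,p)$, $p$ prime. We determine, over every field, all the examples in which the $k-1$ points are not collinear. In characteristic different from $2$ there is only the quadrangle. In characteristic $2$ the arc is represented by a coset of an additive group of vectors, so that $k$ is a power of $2$. It follows that every hyperfocused arc of size $2^h$ or $2^h+2$ is a translation arc or comes from a hyperoval of a subplane.
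\end{abstract}

\section{Introduction and preliminaries}

Let $\F$ be a field and let $\HH$ be a $k$-arc of $PG(2,\F)$, that is, a set of $k$ points no three of which are collinear. Each point of $\HH$ lies on $k-1$ secants, so a set $\B$ that is disjoint from $\HH$ and meets every secant has at least $k-1$ points. If there is such a set with exactly $k-1$ points, $\HH$ is a {\em generalized hyperfocused arc}. As in \cite{BMM}, we call the points of $\HH$ {\em white} and those of $\B$ {\em black}. The secants through a black point split $\HH$ into pairs. Leaving aside the trivial cases $k=1,2$, we therefore assume that $k=2N\ge4$. If the black points are collinear, the arc is {\em hyperfocused}.

Over any field, a quadrangle with its three diagonal points is an example. In characteristic $2$ there is a much larger family.

\begin{example}\label{additive}
Let $\F$ have characteristic $2$ and let $X=v+U$ be a coset of a finite additive subgroup $U$ of $\F^3$, such that any three vectors of $X$ are linearly independent. Take the points represented by $X$ as white, and those represented by $U\setminus\{0\}$ as black. This gives a generalized hyperfocused arc, which we call {\em additive}. If $U$ spans a $2$-dimensional space, it is a {\em translation arc} in the sense of \cite{GM}. Otherwise the black points are not collinear. Choosing $v$ and a basis of $U$ generically, one sees that the second case occurs for every $k=2^h\ge 8$ when $\F$ is large enough.
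\end{example}

Hyperfocused arcs arose from a secret sharing scheme of Simmons \cite{S}. In $PG(2,q)$ they exist only for even $q$ \cite{BK,CH}, and they have been classified for $k\le 12$ \cite{CH,DHW,DK}. The generalized notion is due to Giulietti and Montanucci \cite{GM}. For $q$ even, they classified the examples with non-collinear black points for $k\le10$. They also constructed larger ones, as the union of a translation arc $\{(u:1)\}$ and its image $\{(\lambda u+a:1)\}$ under a homology. These are additive, as the representatives $(u+a/\lambda,1/\lambda)$ show. Aguglia, Korchm\'aros and Siciliano \cite{AKS} proved that, for $q$ even, the black points are collinear if the arc lies on a conic. Finally, Blokhuis, Marino and Mazzocca \cite{BMM} proved that $k\le4$ when $q$ is prime.

Our main result, Theorem \ref{main}, has no hypothesis on the field, on $k$, or on the position of the arc: {\em a generalized hyperfocused arc is a quadrangle, or else the characteristic is $2$ and the arc is hyperfocused or additive.} Most of the work concerns characteristic $2$. There we show that a smallest counterexample can be realized over a field with fewer than $k/2$ elements, and then exclude it by counting. Hyperfocused arcs include all hyperovals, and we do not classify them in general. In the last section we classify them, up to hyperovals, for $k=2^h$ and $k=2^h+2$.

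The normalization of coordinates in Lemma \ref{scaling} comes from \cite{BMM}. The use of R\'edei polynomials, lacunary polynomials and maximal $p$-th power roots follows the work on the direction problem \cite{BBBSS,R}. The triples called admissible in Lemma \ref{field} are the logarithmic derivations of the theory of arrangements \cite{OT}.

\bigskip

We end this section with some notation and an elementary fact that will be used three times. A subscript $T$ denotes the derivative with respect to $T$, and $\lfloor\,\cdot\,\rfloor$ denotes the polynomial part of a Laurent series in $1/T$.

\begin{lemma}\label{mult}
Let $\varphi$ be a rational function of two variables, regular at a point $P$. Suppose that its restrictions to $j$ distinct lines through $P$ vanish at $P$ to order at least $\nu$, where $\nu\le j$. Then $\varphi$ vanishes at $P$ to order at least $\nu$.
\end{lemma}
\begin{proof}
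Otherwise the lowest homogeneous part of $\varphi$ at $P$ would be a non-zero binary form of degree less than $j$ with $j$ distinct linear factors.
\end{proof}

\section{The problem and the main result}

We identify a vector $E=(E_1,E_2,E_3)$ with the linear form $\sum E_ax_a$, and write $[E]$ for the point it represents. Each black point is given a fixed representative $B$. The next lemma is proved in \cite{BMM} by the method of Segre's lemma of tangents; see also \cite[Proposition 4.3]{GM}. We include a short proof valid over any field.

\begin{lemma}\label{scaling}
The white points have a set $X\subset\F^3$ of representatives such that, for distinct $E,E'\in X$, the black point on the secant joining $[E]$ and $[E']$ is $[E+E']$.
\end{lemma}
\begin{proof}
Start with arbitrary representatives and let $G_0$ be the product of the black forms. The secants through $[E]$ match the black points with the other white points, so $G_0\equiv c_E\prod_{E'\ne E}E' \pmod E$ for a constant $c_E\ne0$. Hence $G_0=\sum_E c_E\prod_{E'\ne E}E'$, because the difference has degree $k-1$ and is divisible by all $k$ white forms. After replacing each $E$ by $E/c_E$, the form $G_0$ is proportional to $\sum_E\prod_{E'\neq E}E'$. Let $[B]$ be the black point on the secant joining $[E]$ and $[E']$. At the common zero of $E$ and $E'$, the differential of $G_0$ is then a non-zero multiple of both $E+E'$ and $B$.
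\end{proof}

From now on we extend $\F$ to its algebraic closure whenever we compute with polynomials. For each black $B$, the set $X$ splits into $N$ pairs $\{E,E'\}$ with $E+E'=\lambda B$. We call such a pair an {\em edge} of {\em direction} $B$ and {\em length} $\lambda$.

Consider the R\'edei polynomial $F(T)=\prod_{E\in X}(T+E)$. Modulo any black form it is even in $T$. So the coefficients of $T^3,T^5,\dots$ are divisible by all $k-1$ black forms, and since their degrees are less than $k-1$ they vanish. Let $G$ be the coefficient of $T$. Computing $F(E)-F(-E)$, or $F_T(E)$ in characteristic $2$, we get
\begin{equation}\label{G}
G=\prod_{E'\ne E}(E+E')\qquad\hbox{for every } E\in X .
\end{equation}
In particular $G$ is, up to a constant, the product of the black forms.

For a fixed black $B$, let $Y$ be the set of residues modulo $B$ of the members of $X$. For $e\in Y$, let $\lambda_e$ be the length of the edge of direction $B$ from which $e$ comes. Given also a line $\ell$ through $[B]$, we use {\em coordinates adapted to} $(B,\ell)$: we take $B=x_1$ and $\ell=\langle x_1,x_2\rangle$, and put $x_2=y$, $x_3=1$. Each $e\in Y$ then has the form $z+ay$. We denote by $Z$ the set of values of $z$ that occur, and put $f(T)=\prod_{z\in Z}(T-z)$.

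\begin{proposition}\label{odd}
If the characteristic $p$ of $\F$ is not $2$, then $k=4$.
\end{proposition}
\begin{proof}
Fix a black $B$. The set $Y$ consists of $k$ distinct non-zero forms and $Y=-Y$. If $G_B$ is the residue of $G/B$, then (\ref{G}) gives
\begin{equation}\label{oddprod}
\prod_{e'\in Y,\ e'\ne e}(e-e')=2e\,G_B/\lambda_e\qquad (e\in Y).
\end{equation}
Let $\ell$ be a line through $[B]$ with $j\ge2$ black points, and use adapted coordinates. There is no white point on $\ell$, so $0\notin Z$. As $G_B$ has order $j-1$ at $y=0$, each $z\in Z$ comes from exactly $j$ members of $Y$.

We first show that $j$ is even, and may assume $j\ge3$. Fix $z\in Z$. Take the product of $T-e$ over the members of $Y$ that do not give the value $z$, and divide it by $TG_B/y^{j-1}$. This function of $(T,y)$ is regular and non-zero at $(z,0)$. By (\ref{oddprod}) it is constant on the $j$ lines $T=e$ through that point. Lemma \ref{mult} gives
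\[
\frac1T\left(\frac{f(T)}{T-z}\right)^{j}\equiv \frac{f'(z)^j}{z}\pmod{(T-z)^j}.
\]
Differentiating at $z$ shows that $j\ne0$ in $\F$. Put $\alpha=-1/j$, read as a $p$-adic integer if $p>0$. Taking $j$-th roots with $T=z(1+t)$, we obtain
\[
f(z(1+t))\,(1+t)^\alpha\equiv zf'(z)\,t\pmod{t^{j+1}}.
\]
Write $f=\sum f_dT^d$. For $2\le i\le j$ the polynomial $\sum_d f_d\binom{d+\alpha}{i}T^d$ vanishes on $Z$, so it is a constant multiple of $f$. Since $f_0\ne0$, we have $\binom{d+\alpha}i=\binom\alpha i$ in $\F$ whenever $f_d\ne0$. As $f$ is separable, we can choose such a $d$ with $d\ne0$ in $\F$. Comparing the identities $(i+1)\binom u{i+1}=(u-i)\binom ui$ for $u=d+\alpha$ and $u=\alpha$, we find $\binom\alpha i=0$ for $2\le i<j$. The case $i=2$ gives $\alpha=1$ in $\F$. So $(1+t)^\alpha\equiv1+t$, and hence $(1+t)^{j+1}\equiv1$, modulo $t^j$. This forces $p>0$ and $j+1$ to be a power of $p$. Thus $j$ is even.

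Now let $S=\lfloor\prod_{e\in Y}(T-e)^{1/2}\rfloor$. This is a form of degree $N$, monic in $T$, which does not depend on $\ell$. In adapted coordinates the square root equals
\[
f(T)^{j/2}\prod_{z+ay\in Y}\Big(1-\frac{ay}{T-z}\Big)^{1/2}.
\]
For $i\le j/2$ its coefficient of $y^i$ is a polynomial divisible by $f^{j/2-i}$. So $S$ vanishes to order at least $j/2$ at each point $(z,0)$, and $y^{j/2}$ divides $S(e)$ for all $e\in Y$. Choose $e$ with $S(e)\ne0$, which is possible as $N<k$. Suppose that $\rho$ lines through $[B]$ contain other black points. Summing over these lines, $\sum(j-1)=k-2$, so
\[
N=\deg S(e)\ge\sum j/2=N-1+\rho/2 .
\]
Hence $\rho\le2$ for every black point. The black points are not collinear, since $k-1$ is odd. Looking at a line from a black point outside it, we get $j\le2$ for every line, and so $k-2=\rho\le2$.
\end{proof}

\bigskip

{\bf For the rest of the proof the characteristic is $2$.} Sums are now differences, and we regard $X$ as a subset of affine space, with the black points at infinity. Call a set $X$ of $k=2N\ge4$ points of an affine space {\em focused} if no three of them are collinear and they determine exactly $k-1$ directions, again called black. Edges, lengths and formula (\ref{G}) carry over to any focused set. The {\em dimension} of $X$ is that of its affine span.

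A {\em ratio} of $X$ is the quotient of the lengths of two edges with the same direction. All ratios equal $1$ if and only if $E+E'+E''\in X$ for all $E,E',E''\in X$, that is, if and only if $X$ is a coset of an additive group. In this case we say that $X$ is {\em additive}. Our aim is to prove that this always holds in dimension at least $3$.

An affine subspace that contains a point $E\in X$ contains every edge at $E$ parallel to it. So a section of $X$ with at least three points is focused. In dimension $3$, let $m_\ell-1$ be the number of black points on a line $\ell$ at infinity. Then every affine plane through $\ell$ meets $X$ in $0$ or $m_\ell$ points, and exactly $r_\ell=k/m_\ell$ of these planes meet $X$. If $m_\ell>1$, it is even.

Since $F_T=G$, we have $\sum_E 1/(T+E)=G/F$. Expanding in $1/T$ gives
\begin{equation}\label{powers}
\sum_{E\in X}E^i=0\qquad(0\le i<k-1).
\end{equation}
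By Lagrange interpolation, the polynomial of degree less than $k$ in $T$ with prescribed values $\varphi_E$ at $T=E$ is
\begin{equation}\label{lagrange}
\frac1G\sum_{E\in X}\varphi_E\,\frac{F}{T+E}.
\end{equation}
For a black $B$ the set $Y$ now has $N$ members, one for each edge. Put $\Pi=\prod_{e\in Y}(T+e)$, so that $F\equiv\Pi^2\pmod B$. By (\ref{G}), the residue of $G/B$ is the square of a form $D$, and
\begin{equation}\label{D}
\Pi_T(e)=\prod_{e'\ne e}(e+e')=\lambda_e^{-1/2}D\qquad(e\in Y).
\end{equation}
In dimension $3$, take coordinates adapted to $(B,\ell)$ and put $n=m_\ell/2$. Then $\deg f=r_\ell$, the polynomial $\Pi$ reduces to $f^n$ at $y=0$, and $D$ has order $n-1$ there.

\begin{lemma}\label{lacunary}
Let $X$ be focused, let $B$ be black, and let $Q$ be the power of $2$ with $N\le Q<k$. Put $\eta=\lfloor T^Q/\Pi\rfloor$. Then $\Pi\eta+T^Q$ has degree at most $k-1-Q$ in $T$, and $D$ has a divisor $D_1$ such that
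\[
\eta(e)=\lambda_e^{Q-1/2}D_1\qquad(e\in Y).
\]
In particular, if $k$ is a power of $2$, then all ratios of $X$ lie in $\F_k$.
\end{lemma}
\begin{proof}
Take $B=x_1$ and put $\Theta_a=\sum_E E_a^Q\,F/(T+E)$, a form of degree $k-1$. By (\ref{lagrange}) we have $\sum_a x_a^Q\Theta_a=GT^Q$. Forms $\varphi_a$ of degree less than $Q$ with $\sum x_a^Q\varphi_a=0$ are all zero. So the only power $T^i$ with $i\ge k-Q$ that can occur in $\Theta_1$ is $T^Q$. Let $\theta$ be the residue of its coefficient modulo $B$. Grouping the terms of $\Theta_1$ by edges, we get
\[
\Theta_1\equiv\Pi P\pmod B,\qquad\hbox{where}\quad P=\sum_{e\in Y}\lambda_e^Q\,\frac{\Pi}{T+e}\ne0 .
\]
Thus $\Pi P+\theta T^Q$ has degree at most $k-1-Q<N$ in $T$. Hence $P=\theta\eta$ and $\theta\neq0$, which gives the first assertion. By (\ref{D}) we have $\theta\eta(e)=\lambda_e^{Q-1/2}D$, so we may take $D_1=D/\theta$. If $k=2Q$, then $\eta=1$ and $\lambda_e^{k-1}$ does not depend on $e$.
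\end{proof}

\begin{lemma}\label{planes}
Let $X$ be a focused set of dimension $3$.
\begin{itemize}
\item[(i)] If $k$ is not a power of $2$ and $B$ is black, then $\sum m_\ell\ge k$, where $\ell$ runs over the lines through $[B]$ for which $m_\ell$ is not a power of $2$.
\item[(ii)] If $X\subset\F_q^3$ with $q\ge4$, and $m_\ell$ is not a power of $2$, then $r_\ell=q$ or $r_\ell<q/3$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The forms $\eta$ and $D_1$ of Lemma \ref{lacunary} have degree $\varepsilon=Q-N$, and $0<\varepsilon<N$. In coordinates adapted to $(B,\ell)$, let $\varepsilon_\ell$ be the order of $D_1$ at $y=0$. Then $\sum_\ell\varepsilon_\ell=\varepsilon$ and $\varepsilon_\ell<n=m_\ell/2$. At each point $(z,0)$ with $z\in Z$, the form $\eta$ vanishes to order $\varepsilon_\ell$ along $n$ lines $T=e$. By Lemma \ref{mult}, $f^{\varepsilon_\ell}$ divides $\eta|_{y=0}=\lfloor T^Q/f^n\rfloor$, which is monic of degree $\varepsilon$. So $\varepsilon_\ell\le\varepsilon m_\ell/k$.

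If $n$ is a power of $2$, then $\eta|_{y=0}=\lfloor T^{Q/n}/f\rfloor^n$. In this case $\varepsilon_\ell=0$, for otherwise $f^n$, of degree $N>\varepsilon$, would divide $\eta|_{y=0}$. Summing over the remaining lines proves (i).

(ii) Take a black point on $\ell$ and adapted coordinates over $\F_q$, and fix $z\in Z$. Take the product of $T+e$ over the members of $Y$ that do not give the value $z$, and divide it by $D/y^{n-1}$. This function is regular at $(z,0)$, and by (\ref{D}) it is constant on $n$ lines through that point. So $(f/(T+z))^n$ is constant modulo $(T+z)^n$. The odd part of $n$ is at least $3$, hence $f/(T+z)$ is constant modulo $(T+z)^3$.

It follows that the second Hasse derivative of $f$ vanishes on $Z$, and so is zero. This means that $f=u^4+Tv^4$ for polynomials $u,v$. Now $f$ is squarefree and divides
\[
(T^q+T)v^4+f=(T^{q/4}v+u)^4 .
\]
If $T^{q/4}v+u=0$, then $f=T^q+T$. Otherwise $r_\ell\le(q+r_\ell-1)/4$, so $r_\ell<q/3$.
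\end{proof}

The next lemma is the main step. It fails in dimension $2$, as Example \ref{conic} shows.

\begin{lemma}\label{field}
The ratios of a focused set $X$ of dimension $3$ lie in a finite field $\F_R$ with $R<N$.
\end{lemma}
\begin{proof}
For a triple $\xi=(\xi_1,\xi_2,\xi_3)$ of forms of equal degree write $E(\xi)=\sum E_a\xi_a$. Call $\xi$ {\em admissible} if $B$ divides $B(\xi)$ for every black $B$, and $\xi$ is not a multiple of $x=(x_1,x_2,x_3)$.

\medskip\noindent{\em Step 1: there is an admissible triple of small degree.}
Suppose that $\theta$ is a non-zero triple of forms of degree $i$ such that
\begin{equation}\label{theta}
\textstyle\sum x_a\theta_a=0,\quad\hbox{and modulo each black $B$ the triple $\theta$ is a multiple of }(B_1,B_2,B_3).
\end{equation}
By the first condition $\theta=x\times\xi$ (vector product), where $\xi$ has degree $i-1$. The identity $(B_1,B_2,B_3)\times\theta=B(\xi)\,x+B\,\xi$ shows that $\xi$ is admissible.

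Take $\theta_a=\sum_E E_aE^i$ with $i\le N-1$. Then $\sum x_a\theta_a=0$ by (\ref{powers}), and $\theta_a\equiv B_a\sum_{e\in Y}\lambda_ee^i$ modulo $B$. By Vandermonde the last sum is non-zero for some $i\le N-1$. So the least degree $d$ of an admissible triple is less than $N$. Also $d>0$, because the black vectors span $\F^3$.

\medskip\noindent{\em Step 2: extracting a root.}
Let $\xi$ be admissible of degree $d$, and let $\Psi$ be given by (\ref{lagrange}) with $\varphi_E=E(\xi)$. Modulo a black form the terms of the sum cancel in pairs, so $\Psi$ is a form of degree $d$ in $T$ and $x$. For an edge $\{E,E+\lambda B\}$ we have
\[
\lambda B(\xi)=\Psi(E+\lambda B)+\Psi(E)\equiv\lambda B\,\Psi_T(E)\pmod{B^2}.
\]
So $\Psi_T$ takes the same value modulo $B$ at all $N>d$ members of $Y$, and is therefore free of $T$ modulo $B$. As there are more than $d$ black forms, $\Psi_T$ is free of $T$. Replacing $\xi$ by $\xi+\Psi_Tx$ and $\Psi$ by $\Psi+\Psi_TT$, we may assume that $\Psi_T=0$.

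Let $R$ be the largest power of $2$ such that $\xi_a=\gamma_a^R$ and $\Psi=A^R$ for forms $\gamma_a$ and $A$. These have degree $\mu=d/R$, and $R\le d<N$. Writing $\hat E=(E_1^{1/R},E_2^{1/R},E_3^{1/R})$, we have
\begin{equation}\label{A}
\hat E(\gamma)=A(E)\qquad(E\in X).
\end{equation}
We claim that $A_T\ne0$, so that in particular $R\ge2$. Suppose $A_T=0$, and let a prime denote $\partial/\partial x_a$. Then $\hat E(\gamma')=A'(E)$, and so $E(\xi^*)=(A')^R(E)$, where $\xi^*_b=(\gamma_b')^R$. Adding these equations for the two ends of an edge shows that $B$ divides $B(\xi^*)$. By the minimality of $d$ we have $\xi^*=\varphi x$ for a form $\varphi$, whence $(A')^R=\varphi T$. Differentiating with respect to $T$ gives $\varphi=0$. So all partial derivatives of $A$ and the $\gamma_b$ vanish and these forms are squares, contrary to the choice of $R$.

For $E\in X$ put $g_B(E)=\lambda^{1/R-1}$, where $\lambda$ is the length of the edge of direction $B$ at $E$. The lemma will follow once we know that each function $g_B$ is constant. By (\ref{A}),
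\begin{equation}\label{edge}
\lambda^{1/R}\hat B(\gamma)=A(E+\lambda B)+A(E).
\end{equation}
So $\gamma_B=\hat B(\gamma)/B$ is a form, and
\begin{equation}\label{AT}
A_T(E)\equiv g_B(E)\,\gamma_B\pmod B .
\end{equation}
Call $B$ {\em bad} if it divides $\gamma_B$, and {\em good} otherwise.

\medskip\noindent{\em Step 3: $A_T$ is free of $T$.}
The forms $c_E=A_T(E)$ have degree $\mu-1$ and are not all zero. A bad $B$ divides all of them, so the number $b$ of bad forms is at most $\mu-1$. A good $B$ divides none of them, and so none of them is zero.

Suppose that some quotient $c_E/c_{E'}$ is not constant. Write it as $(P_1/P_2)^{2^i}$, where $P_1,P_2$ are coprime forms of equal degree and $P_1/P_2$ is not a square. Their degree is at most $\mu-1-b$. By (\ref{AT}), every good $B$ divides $P_1+\kappa P_2$ for some constant $\kappa$. Hence
\[
\theta=(P_1\nabla P_2+P_2\nabla P_1)\prod_{B\ \rm bad}B
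\]
is non-zero and satisfies (\ref{theta}), the first condition by Euler's identity. Its degree is less than $2\mu\le d$, which contradicts the minimality of $d$.

So the $c_E$ are all proportional. By (\ref{AT}), $c_E=c_{E'}$ whenever the edge $\{E,E'\}$ has a good direction. Thus $A_T$ takes the same value at $k-b>\mu$ points of $X$, and so $A_T$ is a non-zero form $c$ in $x$ alone. Consequently $g_B$ is constant for every good $B$.

\medskip\noindent{\em Step 4: $A=A(0)+cT+\sum_{i\ge1} c_iT^{2^i}$ for some forms $c_i$ in $x$.}
We prove more generally that if $\Phi\in\F[T,x]$ has total degree at most $\mu$, and $\Phi(E)=L(E)$ on $X$ for an additive map $L:\F^3\to\F[x]$, then all positive exponents of $T$ in $\Phi$ are powers of $2$. This applies to $A$ by (\ref{A}). We use induction on the total degree, the case of constant $\Phi$ being clear.

For an edge we have $L(\lambda B)\equiv\lambda B\,\Phi_T(E)\pmod{B^2}$, so $\Phi_T(E)$ modulo $B$ depends only on $\lambda$. In a good direction there are at most $R-1$ lengths, and one of them occurs at least $N/(R-1)>\mu$ times. So $\Phi_T$ is free of $T$ modulo every good $B$. There are more than $\mu$ good forms, hence $\Phi_T=\varphi\in\F[x]$. We can now write uniquely
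\[
\Phi+\varphi T=\sum_M M\,\Phi_M^2,\qquad L(E)+\varphi E=\sum_M M\,L_M(E)^2,
\]
where $M$ runs over the eight squarefree monomials in $x$. The maps $L_M$ are additive and $\Phi_M(E)=L_M(E)$ on $X$. The induction hypothesis applies to each $\Phi_M$, and the claim follows.

\medskip\noindent{\em Step 5: the bad directions.}
Let $\EE$ be the set of black $B$ for which $g_B$ is not constant, and suppose that $\beta=|\EE|>0$. Every member of $\EE$ is bad and so divides $c$. Choose $B_0\in\EE$ whose multiplicity $\nu$ in $c$ is least. Then $\nu\ge1$ and $\nu\beta<\mu$.

Take $B_0$ as a coordinate and compare the coefficients of $B_0^{\nu+1}$ in (\ref{edge}). By Step 4, the result is a linear relation between $\lambda^{1/R}$ and the powers $\lambda^{2^i}$ with $2^i\le\nu+1$. It does not depend on $E$, and the coefficient of $\lambda$ is not zero. So at most $R(\nu+1)$ lengths occur in the direction $B_0$.

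We next bound the number of edges of each length. Put $u(E)=E_a^{1/R}$, with $a$ chosen so that $u(B_0)\ne0$, and let $\Theta=\sum_E u(E)F/(T+E)$. Then
\[
\Theta_T(E)=\sum_{E'\ne E}u(E+E')\frac{G}{E+E'}=\sum_B g_B(E)\,u(B)\,\frac GB .
\]
Put $\Lambda=\Theta_T+\sum_{B\notin\EE}g_B\,u(B)\,G/B$. This is a form of degree $2N-2$ that is even in $T$, and $\Lambda(E)=\sum_{B\in\EE}g_B(E)\,u(B)\,G/B$. Modulo a black $B\notin\EE$, it is a polynomial of degree less than $N$ in $T^2$ with $N$ distinct roots, so it is zero. Thus $\Lambda$ is divisible by $k-1-\beta$ black forms, and its degree in $T^2$ is at most $(\beta-1)/2$. Modulo $B_0$ its values are $g_{B_0}(E)\,u(B_0)\,G/B_0$, and these are not all equal. So each value, and a fortiori each length, belongs to at most $(\beta-1)/2$ edges of direction $B_0$. Altogether
\[
N\le R(\nu+1)(\beta-1)/2\le R\nu\beta<R\mu=d<N,
\]
a contradiction.
\end{proof}

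\begin{proposition}\label{even}
Every focused set of dimension at least $3$ is additive.
\end{proposition}
\begin{proof}
Let $X$ be a counterexample with $k$ minimal, taken over all fields of characteristic $2$. Any such $X$ has dimension $3$. Otherwise two parallel edges of different lengths and a point of $X$ outside their plane would span a section that is a smaller counterexample.

By Lemma \ref{field} the ratios of $X$ generate a field $\F_q$ with $4\le q<N$. Translate $X$ so that it contains $0$, and regard it as a subset of the $\F_q$-vector space that it spans. Parallel edges remain parallel over $\F_q$, so $X$ is still focused, with the same ratios, and its dimension has not decreased. It is therefore again a minimal counterexample, and has dimension $3$. So we may assume that $X\subset\F_q^3$.

For every line $\ell$ of the plane $PG(2,q)$ at infinity we have $r_\ell\le q$. So $m_\ell\ge k/q>2$, that is, $m_\ell\ge4$. Counting the black points on the lines through a point $P$ gives
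\begin{equation}\label{count}
\sum_{\ell\ni P}m_\ell=\begin{cases}k+2q&\hbox{if $P$ is black,}\\ k+q&\hbox{otherwise.}\end{cases}
\end{equation}
Some point is not black, since $q+2$ does not divide $q^2+q+2$. Let $m$ be the least of the $m_\ell$ and put $r=k/m$. Then $(q+1)m\le k+q$, that is,
\begin{equation}\label{r}
m(q+1-r)\le q,\qquad\hbox{and so}\qquad 3q/4<r\le q .
\end{equation}
By Lemma \ref{planes}(ii), if $m_\ell>m$ then $m_\ell$ is a power of $2$ or $m_\ell>3k/q$.

\medskip\noindent{\em Case 1: $m$ is a power of $2$.}
Then $m_\ell>m$ implies $m_\ell\ge2m$. Fix a black $B$, and suppose that $s$ lines through $[B]$ have $m_\ell=m$. By (\ref{count}) we have $sm+2(q+1-s)m\le mq+2q$, so $s>q(1-2/m)$. By Lemma \ref{lacunary}, applied to the sections with $m$ points, $\lambda^{m-1}$ is the same for all edges of direction $B$ in such a section. Each edge of direction $B$ lies in $s$ of these sections. So every value of $\lambda^{m-1}$ that occurs does so at least
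\[
1+s(m/2-1)>N(1-2/m)^2
\]
times. For $m\ge8$ it follows that $\lambda^{m-1}$ is constant.

For $m=4$ it follows that $\lambda^3$ takes at most three values. Take a line $\ell$ with exactly three black points $[B]$, $[B']$, $[B+B']$, and adapted coordinates over $\F_q$. By (\ref{powers}), the four points of $X$ in the plane belonging to $z\in Z$ have sum zero. Their differences are therefore $\lambda_zB$, $\lambda_zB'$ and $\lambda_z(B+B')$ for some $\lambda_z$. By (\ref{G}), the value of $G/(BB'(B+B'))$ at $x=(0,0,1)$ is $\lambda_z^3f'(z)^4$, for every $z$. The polynomial $w=(T^q+T)/f$ satisfies $w(z)f'(z)=1$, so $w(z)^4/\lambda_z^3$ is constant. Thus $w$ takes at most three values on the $r$ points of $Z$, while its degree is $q-r<r/3$. So $w$ is constant, and so is $\lambda^3$.

Hence, for every $m$, all ratios lie in $\F_m$, and $q\le m$. Now (\ref{r}) gives $m=r=q$. By (\ref{count}) some line has $m_\ell>m$, and then $m_\ell\ge2q>q+2$, which is impossible.

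\medskip\noindent{\em Case 2: $m$ is not a power of $2$.}
By Lemma \ref{planes}(ii) and (\ref{r}) we have $r=q$, $k=mq$ and $6\le m\le q$. Put $t_\ell=m_\ell/m$. If $m_\ell$ is not a power of $2$, then $m_\ell=m$ or $m_\ell>3m$, and so
\[
\frac{m_\ell-m}{m_\ell-1}\le\frac{t_\ell-1}3 .
\]
If $m_\ell$ is a power of $2$, then $m_\ell\ge8$ and
\[
\frac{m_\ell-m}{m_\ell-1}\le\frac87\Big(1-\frac1{t_\ell}\Big)\le\frac{t_\ell-1}3+\frac{t_\ell}6 ,
\]
because $t/2+8/(7t)\ge4/\sqrt7>31/21$ for $t>0$. Consider the lines through a black point $[B]$. By (\ref{count}) the sum of $m_\ell-m$ over them is $2q-m$. By (\ref{count}) and Lemma \ref{planes}(i), the $m_\ell$ that are powers of $2$ have sum at most $2q$. Therefore
\[
\sum_{\ell\ni[B]}\frac{m_\ell-m}{m_\ell-1}\le\frac{2q-m}{3m}+\frac{2q}{6m}=\frac qm-\frac13 .
\]
Add these inequalities over the $mq-1$ black points. The left side becomes
\[
\sum_\ell(m_\ell-m)=(mq-1)(q+1)-(m-1)(q^2+q+1)=q^2-m,
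\]
and the right side is less than $q^2-mq/3$. So $q<3$, a contradiction.
\end{proof}

We can now state the classification, for a field of any characteristic.

\begin{theorem}\label{main}
Let $\F$ be a field and let $\HH$ be a generalized hyperfocused arc of size $k>2$ in $PG(2,\F)$, with black point-set $\B$.
\begin{itemize}
\item[(i)] If the characteristic is not $2$, then $k=4$ and $\B$ consists of the diagonal points of $\HH$.
\item[(ii)] If the characteristic is $2$, then either $\B$ is contained in a line, or $\HH$ and $\B$ are as in Example \ref{additive} and $k=2^h\ge8$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is Proposition \ref{odd}. In characteristic $2$ the set $X\subset\F^3$ of Lemma \ref{scaling} is focused, and its directions are the points of $\B$. If these are not collinear, then $X$ has dimension $3$, and Proposition \ref{even} shows that it is a coset of an additive group. This group spans $\F^3$, so it has at least $8$ elements.
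\end{proof}

\section{Going further}

Theorem \ref{main} reduces the study of generalized hyperfocused arcs to that of hyperfocused arcs, which are the focused sets of dimension $2$. Proposition \ref{even} also gives information on these, because the dimension can increase when one passes to the field generated by the ratios.

\begin{theorem}\label{plane}
Let $\HH$ be a hyperfocused $k$-arc in $PG(2,\F)$, with black points on the line $\ell$, and suppose that $\HH$ is not a translation arc.
\begin{itemize}
\item[(i)] If $k=2^h$, then $\HH$ is obtained from a hyperoval of a subplane of order $2^h$ by deleting its two points on $\ell$.
\item[(ii)] If $k=2^h+2$, then $\HH$ is a hyperoval of a subplane of order $2^h$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{main}(i) the characteristic is $2$. With $\ell$ at infinity, $\HH$ is a focused set $X\subset\F^2$ that is not additive, and we may assume $0\in X$. A focused set of size $4$ is additive by (\ref{powers}), so $k\ge6$.

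Let $K\subseteq\F$ be the field generated by the ratios. In case (i), $K\subseteq\F_{2^h}$ by Lemma \ref{lacunary}. In case (ii) that lemma has $Q=2^h$, and $\Pi\eta+T^Q$ has degree at most $1$ in $T$. Its derivative at $e$ is $\Pi_T(e)\eta(e)=\lambda_e^{Q-1}DD_1$, and this does not depend on $e$. So again $K\subseteq\F_{2^h}$.

The set $X$ is focused in the $K$-vector space that it spans, and by Proposition \ref{even} this space has dimension $2$. So $\HH$ lies in a subplane $PG(2,K)$ of which $\ell$ is a line, and $k-1\le|K|+1$. This forces $|K|=2^h$ and proves (ii). In case (i) exactly two points of $\ell$ in the subplane are not black, and they complete $\HH$ to a hyperoval.
\end{proof}

Thus $PG(2,2^s)$ contains a generalized hyperfocused arc of size $2^h+2$ if and only if $h$ divides $s$. If $h$ does not divide $s$, all those of size $2^h$ are additive. For instance, a hyperfocused $16$-arc is a translation arc unless it lies in a subplane of order $16$. The classification of these arcs was left open in \cite{FPP} already for $PG(2,32)$.

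Besides the translation arcs, the hyperfocused arcs known to us are of the following two kinds (see \cite{CH}).

\begin{example}{\bf\small (Hyperovals of subplanes)}\label{hyperoval}
Take a hyperoval and a line $\ell$ in a finite subplane. The points of the hyperoval that are not on $\ell$ form an arc that is hyperfocused on $\ell$.
\end{example}

\begin{example}{\bf\small (A cyclic group on a conic, with the nucleus)}\label{conic}
Let $n\ge3$ be odd. Take the origin and the $n$ affine points $(t,1/t)$ with $t^n=1$, in coordinates over an extension of $\F$ if necessary. The slopes of the secants are the $n$-th roots of unity, so this is a hyperfocused arc of size $n+1$. The edges of slope $1$ have lengths proportional to $1$ and the elements $t+1/t$ with $t\ne1$. These generate a field with at least $n-1$ elements.
\end{example}

Is every hyperfocused arc a translation arc or one of these two examples? By Theorem \ref{plane} the answer is yes when $k$ or $k-2$ is a power of $2$, and by the computer search of \cite{DHW} it is yes for $k=12$. We have not been able to decide the question for the other sizes, the first of which is $k=14$.

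\end{document}
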